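\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defi}[lemma]{Definition}
\newtheorem{clm}[lemma]{Claim}

\title{A short proof of the hitting time theorem for edge disjoint Hamilton cycles on dense base graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reveal the edges of a base graph $G$ one at a time, in a uniformly random order. Alon and Krivelevich proved that if $G$ is super--Dirac, $(\alpha,\beta)$--dense, or a sufficiently dense and pseudo--random $(n,d,\lambda)$--graph, then with high probability $k$ edge disjoint Hamilton cycles appear as soon as the minimum degree reaches $2k$. We give one short proof for all three families. It uses only a condition on bipartite holes that the families share, and it replaces the construction of sparse expanders, the union bound over them and the repeated addition of boosters by a single recolouring step.
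\end{abstract}

\section{Introduction}\label{sec-intro}

Let $G$ be a graph on $n$ vertices. Order its edges uniformly at random, and let $G_i$ be the spanning subgraph formed by the first $i$ of them. The sequence $\{G_i\}$ is the \emph{random subgraph process} on the \emph{base graph} $G$, and the \emph{hitting time} of an increasing property is the least $i$ for which $G_i$ has it. We write $\tau_{2k}$ for the hitting time of minimum degree $2k$, and $\tau_{\mathcal A_{2k}}$ for that of containing $k$ edge disjoint Hamilton cycles.

Clearly $\tau_{2k}\le\tau_{\mathcal A_{2k}}$. For $G=K_n$, equality holds with high probability. This was proved for $k=1$ by Ajtai, Koml\'os and Szemer\'edi \cite{AKS} and by Bollob\'as \cite{B}, and for every fixed $k$ by Bollob\'as and Frieze \cite{BF}.

\subsection*{Super--Dirac and pseudo--random base graphs}

Johansson \cite{J1} extended the case $k=1$ to base graphs of minimum degree at least $(\frac12+\varepsilon)n$. Alon and Krivelevich then treated every fixed $k$, and two more families. Recall that an \emph{$(n,d,\lambda)$--graph} is a $d$--regular graph on $n$ vertices in which all adjacency eigenvalues but the largest have absolute value at most $\lambda$.

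\begin{thm}[Alon and Krivelevich {\cite[Theorems 1--3]{AK}}]\label{thmAK}
Fix $k\in\mathbb N$ and $\varepsilon,\alpha,\beta>0$. Let $G$ be a graph on $n$ vertices satisfying one of the following:
\begin{enumerate}
\item $\delta(G)\ge(\frac12+\varepsilon)n$;
\item $\delta(G)\ge(2\alpha+\beta)n$, and any two disjoint sets $X,Y$ of size at least $\alpha n$ are joined by at least $\beta|X||Y|$ edges;
\item $G$ is an $(n,d,\lambda)$--graph with $d\ge 10^8\cdot\frac{n\log\log n}{\log n}$ and $\lambda\le\frac{d^2}{400n}$.
\end{enumerate}
Then with high probability $\tau_{2k}=\tau_{\mathcal A_{2k}}$.
\end{thm}

In \cite{AK} the three families are handled separately. For each of them one extracts a sparse expander from $G_{\tau_{2k}}$ by a further random construction, and makes it Hamiltonian by adding booster pairs, a notion due to Montgomery \cite{M}, up to $n$ times. The pairs are supplied by an adaptive sampling argument, together with a union bound over all sparse expanders and all choices of the previously removed cycles. Wang \cite{W} recently used the sparse expander scheme to prove a bipartite analogue of Johansson's theorem.

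For $(n,d,\lambda)$--graphs more is now known. Johansson \cite{J2} reached much smaller degrees, and Chen, Chen, Im and Wang \cite{CCIW} require only that $d/\lambda$ exceed a large constant. The latter proof adapts the rotation and sorting network machinery of Dragani\'c, Montgomery, Munh\'a Correia, Pokrovskiy and Sudakov \cite{DMMPS}. We do not recover these sparse results. Our aim is a simple proof of the whole of Theorem \ref{thmAK}.

\subsection*{Bipartite holes}

An \emph{$(a,b)$--hole} in a graph is a pair of disjoint vertex sets, of sizes $a$ and $b$, with no edge between them. McDiarmid and Yolov \cite{MY} generalized Dirac's theorem by showing that a graph on at least three vertices with no $(a,b)$--hole and minimum degree at least $a+b-1$ is Hamiltonian. All three families in Theorem \ref{thmAK} satisfy this condition with room to spare, in the following sense.

\begin{defi}\label{def-adm}
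Let $0<\gamma<1$. A graph $G$ on $n$ vertices with maximum degree $\Delta$ is \emph{$\gamma$--admissible} if there are positive integers $a,b$ such that
\begin{enumerate}
\item $\delta(G)\ge a+b+\gamma\Delta$;
\item any two disjoint vertex sets of sizes $a$ and $b$ are joined by at least $\gamma\Delta^3/n$ edges.
\end{enumerate}
\end{defi}

\begin{thm}\label{thmMain}
Fix $0<\gamma<1$. Let $G$ be a $\gamma$--admissible graph on $n$ vertices with maximum degree $\Delta\ge\frac{100}{\gamma}\cdot\frac{n\log\log n}{\log n}$, and let $1\le k=o\big(\frac{\Delta\log n}{n}\big)$. Then with high probability $\tau_{2k}=\tau_{\mathcal A_{2k}}$.
\end{thm}

The idea of the proof is as follows. Colour the edges blue and red at random. If $G_{\tau_{2k}}$ does not contain the $k$ cycles, then its best partial solution has fewer than $kn$ edges, so with probability $e^{-O(kn)}$ this solution is entirely blue. In that case the red edges fail to improve on the blue graph. But the red edges can also be viewed as fresh random edges added to the blue graph, and then such a failure has probability $e^{-\Omega(\Delta\log n)}$, which is far smaller. We therefore need only one improvement of one graph, and this graph does not have to be sparse.

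This comparison is a version of the colouring argument of Fenner and Frieze \cite{FF}; see also the thinning and sprinkling technique in \cite{CHS}. We combine it with Montgomery's booster pairs and with the way paths are closed in \cite{MY}. Our treatment of vertices of low degree is the standard one, as in \cite{AK}. The only results we quote are the inequalities of Chernoff and Janson, P\'osa's lemma and the expander mixing lemma.

\subsection*{Paper structure}

Section \ref{sec-pre} lists these tools and sets up the coloured process. Theorem \ref{thmMain} is proved in Section \ref{sec-adm}, and Theorem \ref{thmAK} is deduced from it in Section \ref{sec-families}. Section \ref{sec-remarks} records two further consequences of the proof.

\section{Preliminaries}\label{sec-pre}

Logarithms are natural, and $n$ is always assumed to be large. We use the following notation.
\begin{itemize}
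\item $V=V(G)$, and $d(v)$ is the degree of $v$ in the base graph $G$.
\item $N_\Gamma(U)$ is the set of vertices outside $U$ with a neighbour in $U$ in the graph $\Gamma$.
\item $e_\Gamma(X,Y)$ is the number of edges of $\Gamma$ between disjoint sets $X$ and $Y$.
\item $\Gamma\setminus F$ is obtained from $\Gamma$ by deleting the edges of $F$.
\end{itemize}

\subsection*{Probabilistic bounds}

Both of the following can be found in \cite[Chapter 2]{JLR}.

\begin{lemma}[Chernoff]\label{chernoff}
If $Z$ is binomial with mean $\mu$, then $\Pr[Z\le\mu/2]\le e^{-\mu/8}$, and $\Pr[Z\ge r]\le(e\mu/r)^r$ for every $r>0$.
\end{lemma}

\begin{lemma}[Janson]\label{janson}
Let $R$ contain each element of a finite set independently with probability $q$. Given $N$ distinct pairs of elements, with no element in more than $D$ of them, the probability that $R$ contains none of these pairs is at most $\exp\big(-\frac{Nq^2}{2+4Dq}\big)$.
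\end{lemma}

This is the usual bound $\exp(-\mu^2/2\bar\Delta)$, with $\mu=Nq^2$ and $\bar\Delta\le N(q^2+2Dq^3)$.

\subsection*{Graph theory}

A graph $\Gamma$ is an \emph{$(m,2)$--expander} if $|N_\Gamma(U)|\ge2|U|$ whenever $|U|\le m$.

\begin{lemma}[P\'osa \cite{P}]\label{posa}
Let $P$ be a longest path in an $(m,2)$--expander $\Gamma$, and let $s$ be an end of $P$. Then there are at least $m$ vertices $t$ for which $\Gamma$ has a path from $s$ to $t$ with vertex set $V(P)$.
\end{lemma}

\begin{lemma}[Expander mixing lemma \cite{AC}]\label{mixing}
Disjoint vertex sets $X,Y$ in an $(n,d,\lambda)$--graph $G$ satisfy $e_G(X,Y)\ge\frac dn|X||Y|-\lambda\sqrt{|X||Y|}$.
\end{lemma}

\subsection*{The process in two colours}

Give every edge $e$ of $G$ a \emph{blue time} $y_e$ and a \emph{red time} $z_e$. These are exponential random variables of rates $1$ and $0.1$ respectively, all independent. The \emph{arrival time} of $e$ is $x_e=\min\{y_e,z_e\}$, which is exponential of rate $1.1$. Define spanning subgraphs of $G$ by
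\[
B(t)=\{e:y_e\le t\},\qquad R(t)=\{e:z_e\le t\},\qquad H(t)=\{e:x_e\le t\}=B(t)\cup R(t),
\]
and let $\tau$ be the first time at which $\delta(H(t))\ge2k$. The arrival times order $E(G)$ uniformly at random, so we may identify $H(\tau)$ with $G_{\tau_{2k}}$.

The minimum of two independent exponential variables is independent of which one attains it. Hence, given $x=(x_e)$, the blue times are independent, $y_e\ge x_e$, and $y_e=x_e$ with probability $10/11$.

\section{$\gamma$--admissible graphs}\label{sec-adm}

Here we prove Theorem \ref{thmMain}. Let $G,\Delta,k$ be as in its statement and $a,b$ as in Definition \ref{def-adm}. Note that $k=o(\log n)$. Choose a constant $\eta>0$ small in terms of $\gamma$, and then a constant $c>0$ small in terms of $\gamma$ and $\eta$. Implicit constants below depend only on $\gamma$. Put
\[
d_0=\eta\log n,\qquad m=\lfloor c\Delta\rfloor .
\]
Since $G$ need not be regular, we measure time by its degree sequence, as is done in \cite{AK}. Define $t_1$ and $t_2$ by
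\[
\sum_{v\in V}e^{-t_1d(v)}=n^{0.2},\qquad t_2=\frac{2\log n}{\gamma\Delta}.
\]
All degrees lie between $\gamma\Delta$ and $\Delta$, so $\frac{0.8\log n}{\Delta}\le t_1\le t_2=o(1)$.

A \emph{packing} in a spanning subgraph $J$ of $G$ consists of some Hamilton cycles (possibly none) and one path (possibly a single vertex), all edge disjoint. Let $f(J)$ be the largest number of edges in a packing. The function $f$ is non-decreasing. As a path has fewer than $n$ edges, $J$ contains $k$ edge disjoint Hamilton cycles if and only if $f(J)\ge kn$.

Call $J$ \emph{good} if for every $F\subseteq J$ of maximum degree at most $2k-2$, the graph $J\setminus F$ is an $(m,2)$--expander with no $(a,b)$--hole. The theorem rests on two lemmas.

\begin{lemma}\label{lemGood}
With high probability the following event $\mathcal E$ holds: $t_1<\tau$, and every graph $J$ with $B(t_1)\subseteq J\subseteq H(\tau)$ and $\delta(J)\ge2k$ is good.
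\end{lemma}

\begin{lemma}\label{lemBoost}
If $J$ is a fixed good graph with $f(J)<kn$, then
\[
\Pr\big[f(J\cup R(t_1))=f(J)\big]\le e^{-\Omega(\Delta\log n)}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thmMain}]
Let $B^*$ be the blue graph $B(t)$ at the first time when its own minimum degree reaches $2k$, and let $\mathcal S$ be the event
\[
B^*\text{ is good}\quad\text{and}\quad f(B^*\cup R(t_1))=f(B^*)<kn .
\]
The graph $B^*$ depends only on the blue times, so it is independent of $R(t_1)$. Thus $\Pr[\mathcal S]\le e^{-\Omega(\Delta\log n)}$ by Lemma \ref{lemBoost}.

Now condition on the arrival times $x$. They determine $\tau$ and $H(\tau)$; suppose that $f(H(\tau))<kn$. Choose a graph $K\subseteq H(\tau)$, depending only on $x$, as the union of a largest packing and of $2k$ edges at every vertex. Then
\[
|E(K)|\le3kn,\qquad \delta(K)\ge2k,\qquad f(K)=f(H(\tau)).
\]
Let $\mathcal K$ be the event that $y_e=x_e$ for all edges $e$ of $K$. By independence, conditioning on $\mathcal K$ has the same effect as lowering $y_e$ to $x_e$ on these edges and leaving the other blue times alone. This can only enlarge $B(t_1)$, so it cannot destroy $\mathcal E$. Therefore
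\[
\Pr[\mathcal E\cap\mathcal K\mid x]\ \ge\ \Pr[\mathcal K\mid x]\cdot\Pr[\mathcal E\mid x]\ \ge\ 2^{-3kn}\Pr[\mathcal E\mid x].
\]

Suppose that $\mathcal E$ and $\mathcal K$ both hold. Then $K\subseteq B(\tau)$, so the blue graph reaches minimum degree $2k$ by time $\tau$. It cannot do so earlier, and hence $B^*=B(\tau)$. By $\mathcal E$ this graph is good, and
\[
K\subseteq B^*\subseteq B^*\cup R(t_1)\subseteq H(\tau).
\]
So $f$ takes the same value on all four graphs, and $\mathcal S$ holds. Averaging over $x$ gives
\[
\Pr\big[\mathcal E\text{ and }f(H(\tau))<kn\big]\ \le\ 2^{3kn}\Pr[\mathcal S]\ \le\ 2^{3kn}e^{-\Omega(\Delta\log n)}=o(1).
\]
By Lemma \ref{lemGood}, it follows that $f(H(\tau))\ge kn$ with high probability.
\end{proof}

\subsection{Proof of Lemma \ref{lemGood}}

Call a vertex \emph{small} if its degree in $B(t_1)$ is at most $d_0$. We first check that with high probability:
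\begin{itemize}
\item[(P1)] $t_1<\tau\le t_2$;
\item[(P2)] no two distinct small vertices are within distance $4$ in $H(t_2)$;
\item[(P3)] every set $U$ with $1\le|U|\le4m$ spans fewer than $d_0|U|/16$ edges of $H(t_2)$;
\item[(P4)] any two disjoint sets of sizes $a$ and $b$ are joined by more than $2k\Delta$ edges of $B(t_1)$.
\end{itemize}
For $D\le\Delta$ and $t\le t_2$ we have $D(e^t-1)\le\frac3\gamma\log n$. Since $\sum_{i\le d_0}r^i/i!\le(er/d_0)^{d_0}$ for $r\ge d_0$, and $\eta$ is small, we get
\begin{equation}\label{eq-tail}
\begin{split}
\Pr\big[\mathrm{Bin}(D,1-e^{-t})\le d_0\big]
&=e^{-tD}\sum_{i\le d_0}\binom Di(e^t-1)^i\\
&\le e^{-tD}\Big(\frac{3e}{\gamma\eta}\Big)^{\eta\log n}\le n^{0.1}e^{-tD}.
\end{split}
\end{equation}

\begin{itemize}
\item[(P1)] By \eqref{eq-tail}, the probability that $B(t_2)$ has a vertex of degree less than $2k$ is at most $n\cdot n^{0.1}\cdot n^{-2}=o(1)$. For the lower bound, let $Z$ count the isolated vertices of $H(t_1)$. By convexity,
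\[
\mathbb E Z=\sum_v\big(e^{-t_1d(v)}\big)^{1.1}\ge n\cdot(n^{-0.8})^{1.1}=n^{0.12}.
\]
Two vertices share at most one edge, so $\mathbb E Z^2\le\mathbb EZ+e^{1.1t_1}(\mathbb EZ)^2=(1+o(1))(\mathbb EZ)^2$. By Chebyshev's inequality, $Z>0$ with high probability.

\item[(P2)] Two vertices $u\ne v$ are joined in $G$ by at most $\Delta^{j-1}$ paths of length $j$, and each lies in $H(t_2)$ with probability at most $(1.1t_2)^j$. For $j\le4$, at least $d(u)-4$ edges go from $u$ to vertices off the path, and likewise for $v$. These two edge sets and the path are pairwise edge disjoint. Applying \eqref{eq-tail} to both sets, we see that (P2) fails with probability at most
\[
\sum_{j=1}^4\Delta^{j-1}(1.1t_2)^j\Big(\sum_v n^{0.1}e^{-t_1(d(v)-4)}\Big)^2=O\Big(\frac{n^{0.6}\log^4n}{\Delta}\Big)=o(1).
\]

\item[(P3)] A set of size $i\le4m$ spans at most $i^2t_2$ edges of $H(t_2)$ in expectation. By Lemma \ref{chernoff}, it violates (P3) with probability at most
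\[
\Big(\frac{16e\,i\,t_2}{d_0}\Big)^{d_0i/16}\le\Big(\frac{128ec}{\gamma\eta}\Big)^{(\eta i\log n)/16}\le n^{-2i},
\]
as $c$ is small. There are at most $n^i$ such sets, and $\sum_{i\ge1}n^{-i}=o(1)$.

\item[(P4)] For a given pair of sets, the number of edges in question is binomial with mean
\[
\mu\ge(1-e^{-t_1})\frac{\gamma\Delta^3}{n}\ge\frac{\gamma\Delta^2\log n}{2n}.
\]
Our assumptions on $k$ and $\Delta$ give $\mu\ge4k\Delta$ and $\mu\ge50\Delta\log\log n$. By Lemma \ref{chernoff}, the pair violates (P4) with probability at most $(\log n)^{-6\Delta}$. The number of pairs is at most $(en/\Delta)^{2\Delta}\le(\log n)^{2\Delta}$.
\end{itemize}

Now assume (P1)--(P4). Let $J$ be as in the lemma, let $F\subseteq J$ have maximum degree at most $2k-2$, and put $\Gamma=J\setminus F$. Then $\Gamma\subseteq H(t_2)$ and $\delta(\Gamma)\ge2$. A set of size $a$ meets at most $2k\Delta$ edges of $F$, so by (P4) there is no $(a,b)$--hole in $\Gamma$.

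Suppose that $|U|\le m$ and $|N_\Gamma(U)|<2|U|$. For every small vertex of $U$, form a triple consisting of this vertex and two of its neighbours in $\Gamma$. By (P2) the triples are disjoint, and no vertex has neighbours in two of them. Let $W$ be what remains of $U\cup N_\Gamma(U)$ after the triples are removed, and let $U'$ be the set of vertices of $U$ that are not small. Then
\[
|W|<3|U|-3|U\setminus U'|=3|U'|,
\]
and in particular $U'\neq\emptyset$. In $\Gamma$, each vertex of $U'$ has at least $d_0-(2k-2)-3\ge d_0/2$ neighbours in $W$. Thus $U'\cup W$ has at most $4|U'|\le 4m$ vertices and spans at least $d_0|U'|/4$ edges, contrary to (P3). So $\Gamma$ is an $(m,2)$--expander, and $J$ is good. \qed

\subsection{Proof of Lemma \ref{lemBoost}}

The graph $R=R(t_1)$ contains each edge of $G$ independently with probability $q=1-e^{-0.1t_1}$. Note that $mq=\Theta(\log n)$ and $m^2q=\Theta(\Delta\log n)$.

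Take a largest packing in $J$. Let $F$ be the union of its cycles, of which there are at most $k-1$, and let $P$ be its path. Then $\Gamma=J\setminus F$ is an $(m,2)$--expander with no $(a,b)$--hole, and $P$ is a longest path in $\Gamma$. Moreover,
\begin{equation}\label{eq-deg}
\delta(G\setminus F)\ge a+b+\gamma\Delta-2k>a+b+m .
\end{equation}
If $\Gamma'=(J\cup R)\setminus F$ is Hamiltonian or has a path longer than $P$, then $f(J\cup R)>f(J)$.

Call a pair of edges \emph{closing} if, once it is added to $\Gamma$, there is a path longer than $P$ or a cycle with vertex set $V(P)$. The edges are allowed to belong to $\Gamma$ already. We find such pairs by the argument of McDiarmid and Yolov \cite{MY}; the first of its two cases is also used in \cite{AK}.

\begin{clm}\label{clmClose}
Let $Q$ be a path in $\Gamma$ from $s$ to $t$ with vertex set $V(P)$, and let $U,W\subseteq V\setminus\{s,t\}$ be sets of size $a+b$, not necessarily disjoint. Then $\{su,tw\}$ is closing for some $u\in U$ and $w\in W$.
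\end{clm}

\begin{proof}
Write $Q=v_0v_1\dots v_h$, where $v_0=s$ and $v_h=t$. A vertex of $U\cup W$ outside $Q$ would let us extend $Q$, so assume that there is none. Let $v_r$ be the $a$--th vertex of $U$ along $Q$.

Suppose first that $W$ contains at least $b$ vertices $v_j$ with $j\ge r$. The sets
\[
\{v_{i-1}:v_i\in U,\ i\le r\}\quad\text{and}\quad\{v_{j+1}:v_j\in W,\ j\ge r\}
\]
are disjoint and have at least $a$ and $b$ elements respectively, so $\Gamma$ has an edge $v_{i-1}v_{j+1}$ between them. Adding $sv_i$ and $tv_j$ gives the cycle
\[
v_0\dots v_{i-1}\ v_{j+1}\dots v_h\ v_j\dots v_i\ v_0 .
\]

Otherwise $W$ contains at least $a$ vertices $v_j$ with $j<r$. Now the sets
\[
\{v_{j+1}:v_j\in W,\ j<r\}\quad\text{and}\quad\{v_{i+1}:v_i\in U,\ i>r\}
\]
are disjoint and have at least $a$ and $b$ elements respectively, so $\Gamma$ has an edge $v_{j+1}v_{i+1}$ between them. Adding $sv_i$ and $tv_j$ gives the cycle
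\[
v_0\dots v_j\ v_h\dots v_{i+1}\ v_{j+1}\dots v_i\ v_0 .\qedhere
\]
\end{proof}

Apply Lemma \ref{posa} to $P$, and then to each of the resulting paths with its new end fixed. We obtain a set $S$ of $m$ vertices, and for each $s\in S$ a set $T_s$ of $m$ vertices, such that for every $t\in T_s$ there is a path in $\Gamma$ from $s$ to $t$ with vertex set $V(P)$. For each such $(s,t)$, inequality \eqref{eq-deg} lets us apply Claim \ref{clmClose} $m$ times, always taking $U$ and $W$ among the neighbours of $s$ and of $t$ in $G\setminus F$ not yet used as $u$ and as $w$, respectively. This gives $m$ pairwise disjoint closing pairs $\{su,tw\}$ of edges of $G\setminus F$.

Altogether we have listed $m^3$ closing pairs. A given pair is listed at most $8$ times, since $s$ is an end of one of its edges and $t$ is an end of the other. A given edge occurs in at most $4m$ listed pairs: it occurs at most once for each $(s,t)$, and each of its two ends serves as $s$ at most $m$ times and as $t$ at most $m$ times. By Lemma \ref{janson}, the probability that $R$ contains none of the listed pairs is at most
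\[
\exp\Big(-\frac{m^3q^2/8}{2+16mq}\Big)=e^{-\Omega(m^2q)} .
\]

Outside this event, $\Gamma'$ has a path longer than $P$ or a cycle with vertex set $V(P)$. Such a cycle is a Hamilton cycle if $V(P)=V$. If $V(P)\ne V$, then the cycle and any edge of $\Gamma'$ leaving $V(P)$ give a path longer than $P$. It remains to find such an edge when $\Gamma$ itself has none.

In that case let $X$ be the smaller of $V(P)$ and $V\setminus V(P)$, so that $X\ne\emptyset$ and $N_\Gamma(X)=\emptyset$. Expansion gives $|X|>m$, and the absence of holes gives $|X|<a+b$. By \eqref{eq-deg}, at least $m^2$ edges of $G\setminus F$ leave $X$, and $R$ misses all of them with probability at most $e^{-m^2q}$. Since $m^2q=\Theta(\Delta\log n)$, the lemma follows. \qed

\section{Super--Dirac, $(\alpha,\beta)$--dense and $(n,d,\lambda)$--graphs}\label{sec-families}

To deduce Theorem \ref{thmAK}, we check that each of its families is admissible. In the first two cases we use $\Delta\le n$, and we may assume $\varepsilon,\alpha<\frac12$.
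\begin{enumerate}
\item Take $a=\lceil\varepsilon n/2\rceil$, $b=\lceil n/2\rceil$ and $\gamma=\varepsilon^2/2$. Then $\delta(G)-a-b\ge\varepsilon n/2-2\ge\gamma n$. Every vertex has at least $\varepsilon n$ neighbours in any set of size $b$, so disjoint sets of sizes $a$ and $b$ are joined by at least $\gamma n^2$ edges.

\item Take $a=b=\lceil\alpha n\rceil$ and $\gamma=\alpha^2\beta$. Then $\delta(G)-a-b\ge\beta n-2\ge\gamma n$, and disjoint sets of size $a$ are joined by at least $\gamma n^2$ edges.

\item Take $a=b=\lceil d/3\rceil$ and $\gamma=1/10$. Then $d-a-b\ge\gamma d$. By Lemma \ref{mixing}, the number of edges between disjoint sets of size $a$ is at least
\[
a\Big(\frac{ad}{n}-\lambda\Big)\ge\frac13\Big(\frac13-\frac1{400}\Big)\frac{d^3}{n}\ge\frac{\gamma d^3}{n}.
\]
\end{enumerate}
The lower bound on $\Delta$ in Theorem \ref{thmMain} holds in the first two cases because $\Delta=\Theta(n)$, and in the third because $100/\gamma=10^3\le10^8$. It implies that $\Delta\log n/n\to\infty$, so every fixed $k$ is allowed. This proves Theorem \ref{thmAK}. \qed

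\section{Concluding remarks}\label{sec-remarks}

Theorem \ref{thmMain} allows $k=o(\log n)$ for the first two families and $k=o(d\log n/n)$ for the third. This includes the ranges of growing $k$ mentioned at the end of \cite{AK}. It also shows that the constant $10^8$ can be replaced by $10^3$.

Alon and Krivelevich asked whether the excess $\delta(G)-n/2$ in the first family can be sublinear. The same proof shows that, for fixed $k$, it suffices to have $\delta(G)\ge n/2+g$ with $g=\omega(n/\log n)$. Define the parameters with $\gamma=1/2$, and omit holes from the definition of a good graph. Then (P4) is not needed, and the rest of the proof of Lemma \ref{lemGood} is unchanged. Claim \ref{clmClose} holds for sets $U,W$ of size $\lceil n/2\rceil$ by Dirac's argument: if both lie on $Q$, then $v_i\in W$ and $v_{i+1}\in U$ for some $i$, and $v_0\dots v_i\,v_h\dots v_{i+1}\,v_0$ is a cycle. Each $(s,t)$ now yields at least $g/2$ disjoint closing pairs, and at least $mg/2$ edges of $G\setminus F$ leave $X$, as $m<|X|\le n/2$. The bound in Lemma \ref{lemBoost} becomes $e^{-\Omega(mgq)}=e^{-\Omega(g\log n)}$, which is still $o(2^{-3kn})$. We do not know how small $g$ can be.

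\end{document}
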